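# A short proof of the Burns–Krantz theorem for maximal Blaschke products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moucha proved that a holomorphic self-map $f$ of the disk equals a maximal Blaschke product $B$ for $f$ if the two agree to third order along one non-tangential sequence, at a boundary point where $B$ has a finite angular derivative. We give a short proof from the Schwarz–Pick lemma, the Julia–Wolff–Carathéodory theorem and Harnack's inequality for harmonic functions. The key is to work on an explicit domain whose Riemann map is also explicit.

## 1. Introduction

Let $\mathbb D$ be the open unit disk. A sequence $z_n\to\xi\in\partial\mathbb D$ in $\mathbb D$ is *non-tangential* if $|\xi-z_n|/(1-|z_n|)$ is bounded. We prove the following.

**Theorem 1.** *Let $f,B:\mathbb D\to\mathbb D$ be holomorphic, with*
$$
\frac{|f'(z)|}{1-|f(z)|^2}\le\frac{|B'(z)|}{1-|B(z)|^2}\qquad(z\in\mathbb D).\tag{1}
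$$
*Let $\xi\in\partial\mathbb D$, and assume that*
$$
\alpha_B:=\liminf_{z\to\xi}\frac{1-|B(z)|}{1-|z|}\in(0,\infty).
$$
*If*
$$
f(z_n)=B(z_n)+o(|\xi-z_n|^3)\tag{2}
$$
*along some non-tangential sequence $z_n\to\xi$, then $f=B$.*

A Blaschke product $B$ is a *maximal Blaschke product for $f$* [M, Definition 2.1] if two conditions hold. First, the critical points of $f$ include those of $B$, with multiplicity. Second, every holomorphic self-map of $\mathbb D$ with this property satisfies (1) in place of $f$. In particular, $f$ itself satisfies (1). So Theorem 1 contains Moucha's main theorem [M, Theorem 1.1] at full strength. For the theory of these products, which include all finite Blaschke products, see Nehari [N], Kraus [K] and Kraus–Roth [KR].

### Previous results

For $B(z)=z$, Theorem 1 is due to Burns and Krantz [BK] when (2) holds as $z\to\xi$ without restriction. Baracco, Zaitsev and Zampieri [BZZ] showed that one non-tangential sequence suffices. Chelst [C] and Bolotnikov [Bo] treated finite Blaschke products under conditions at several boundary points.

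For maximal Blaschke products the theorem is Moucha's, and hers is the only earlier proof I know. It has four stages.

1. Results of Beardon and Minda give injectivity of $B$ on ends of Stolz regions, together with inclusions for their images.
2. A Julia-type inequality between $f$ and $B$ is proved on a region of this kind.
3. A boundary analysis of the Riemann map of that region shows that the ratio of the two sides of (1) is $1+o(|\xi-z_n|^2)$ at $z_n$.
4. The boundary Nehari–Schwarz lemma of Bracci, Kraus and Roth [BKR, Theorem 2.10] is applied. That lemma rests on their Harnack-type inequality for conformal pseudometrics.

Moucha notes shortcuts when $B$ is holomorphic at $\xi$, or when (2) holds along all non-tangential sequences. Both concern special cases, and both retain stage 4.

### What is new

The contribution of this note is the proof. It removes stages 1, 3 and 4. In their place it uses a larger domain whose Riemann map is given by a formula, so that the ordinary Harnack inequality finishes the argument. No result from [M] or [BKR] is used. Nor is any curvature equation, equality case of (1), or boundary extension theorem for conformal maps.

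The argument gives a more precise statement. Let $\mathbb H=\{w:\operatorname{Re}w>0\}$. A *sector* is a set $\{w\in\mathbb H:|w|\le M\operatorname{Re}w\}$ with $M\ge1$.

**Theorem 2.** *Let $F,G:\mathbb H\to\mathbb H$ be holomorphic, with*
$$
\frac{|F'|}{\operatorname{Re}F}\le\frac{|G'|}{\operatorname{Re}G}\quad\text{on }\mathbb H.\tag{3}
$$
*Suppose that $F(w)/w\to1$ and $G(w)/w\to1$ as $w\to\infty$ in every sector. Then either $F-G$ is an imaginary constant, or there is $\kappa>0$ such that*
$$
\operatorname{Re}\bigl(F(w)-G(w)\bigr)\ge(\kappa+o(1))\,\frac{\operatorname{Re}w}{|w|^2}\tag{4}
$$
*as $w\to\infty$ in every sector.*

The domain we use is $\Omega=\{w\in\mathbb H:\operatorname{Re}G(w)<2\operatorname{Re}w\}$. We show that $2w-G(w)$ maps $\Omega$ conformally onto $\mathbb H$, and that $\operatorname{Re}(F-G)\ge0$ on $\Omega$.

### Sources of the ideas

Proving that a difference of Cayley transforms has non-negative real part, and then applying a Hopf-type lemma, is the original scheme of Burns and Krantz. Integrating (1) along preimages of geodesics to obtain a Julia-type inequality is Moucha's idea.

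Step 1 below is a global inversion theorem known in free probability; see Biane [Bi] and Belinschi–Bercovici [BB]. We prove it directly. The set $\Omega$ also occurs, as a domain of univalence for $G$, in work of Becker and Pommerenke [BP].

## 2. Three classical facts

The following are textbook results; see [A] or [S] for the first two. Let $h$ be holomorphic on $\mathbb H$ with $\operatorname{Re}h\ge0$. By the open mapping theorem, either $h(\mathbb H)\subset\mathbb H$ or $h$ is an imaginary constant.

**Schwarz–Pick lemma.** For $v,w\in\mathbb H$,
$$
|h(w)-h(v)|^2\le\frac{\operatorname{Re}h(w)}{\operatorname{Re}w}\,\frac{\operatorname{Re}h(v)}{\operatorname{Re}v}\,|w-v|^2,
\qquad
|h'(w)|\le\frac{\operatorname{Re}h(w)}{\operatorname{Re}w}.\tag{SP}
$$
The first inequality is the usual two-point form, rewritten using $|w+\bar v|^2=|w-v|^2+4\operatorname{Re}w\operatorname{Re}v$.

**Julia–Wolff–Carathéodory theorem.** As $w\to\infty$ in any sector,
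$$
\frac{h(w)}{w}\longrightarrow h'(\infty):=\inf_{v\in\mathbb H}\frac{\operatorname{Re}h(v)}{\operatorname{Re}v}.\tag{JWC}
$$
For $\tau\in\partial\mathbb D$, let $C_\tau(z)=(\tau+z)/(\tau-z)$ be the Cayley map of $\mathbb D$ onto $\mathbb H$. If $B:\mathbb D\to\mathbb D$ is holomorphic and $\alpha_B<\infty$, then $B$ has an angular limit $\sigma\in\partial\mathbb D$ at $\xi$, and
$$
(C_\sigma\circ B\circ C_\xi^{-1})'(\infty)=1/\alpha_B.
$$

**Harnack's inequality.** For $w\in\mathbb H$,
$$
\operatorname{Re}h(w)\ge\operatorname{Re}h(1)\,\frac{\operatorname{Re}w}{|w+1|^2}.\tag{H}
$$
Indeed, with $r=|w-1|/|w+1|$, the usual Harnack factor satisfies $\frac{1-r}{1+r}\ge\frac{1-r^2}{4}=\frac{\operatorname{Re}w}{|w+1|^2}$.

## 3. Proof of Theorem 2

Write $G(w)=w+p(w)$. By (JWC), $\operatorname{Re}p\ge0$. Put
$$
\theta(w)=\frac{\operatorname{Re}p(w)}{\operatorname{Re}w},\qquad \Phi(w)=w-p(w)=2w-G(w),
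$$
so that
$$
\Omega=\{w\in\mathbb H:\theta(w)<1\}=\{w\in\mathbb H:\operatorname{Re}\Phi(w)>0\}.
$$
By hypothesis, as $w\to\infty$ in a sector,
$$
F(w),\ G(w)\text{ and }\Phi(w)\text{ are all of the form }w+o(\operatorname{Re}w).\tag{5}
$$
In particular, the open set $\Omega$ contains all sufficiently distant points of each sector.

### Step 1. $\Phi$ maps $\Omega$ conformally onto $\mathbb H$.

For $v,w\in\Omega$, (SP) gives $|p(w)-p(v)|\le\sqrt{\theta(v)}\,|w-v|$. Hence
$$
|\Phi(w)-\Phi(v)|\ge\bigl(1-\sqrt{\theta(v)}\bigr)\,|w-v|.\tag{6}
$$
So $\Phi$ is injective on $\Omega$, and $\Phi(\Omega)$ is a non-empty open subset of $\mathbb H$. It remains to show that $\Phi(\Omega)$ is closed in $\mathbb H$.

Let $w_j\in\Omega$ and $\Phi(w_j)\to\zeta\in\mathbb H$. By (6) with $v$ fixed, $(w_j)$ is bounded, so a subsequence converges to some $w\in\mathbb C$. Since $\operatorname{Re}w_j\ge\operatorname{Re}\Phi(w_j)$, we have $\operatorname{Re}w\ge\operatorname{Re}\zeta>0$. By continuity $\Phi(w)=\zeta$, and therefore $w\in\Omega$.

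### Step 2. $\operatorname{Re}F\ge\operatorname{Re}G$ on $\Omega$.

Fix $w_0\in\Omega$, and choose $k$ with $\theta(w_0)<k<1$. Let
$$
U=\{w\in\mathbb H:\theta(w)<k\}=\{w\in\mathbb H:(1+k)\operatorname{Re}w-\operatorname{Re}G(w)>0\}.
$$
On $U$ we have $|G'-1|=|p'|<k$ by (SP). So $1/G'$ maps $U$ into the disk with diameter $\bigl[\frac1{1+k},\frac1{1-k}\bigr]$.

Let $\gamma:[0,T)\to U$ be the maximal solution of
$$
\gamma'=1/G'(\gamma),\qquad\gamma(0)=w_0.
$$
Then
$$
(G\circ\gamma)'=1,\qquad\operatorname{Re}\gamma'\ge\frac1{1+k},\qquad|\gamma'|\le\frac1{1-k}.\tag{7}
$$
Thus both $\operatorname{Re}\gamma$ and $(1+k)\operatorname{Re}\gamma-\operatorname{Re}G(\gamma)$ are non-decreasing.

If $T$ were finite, $\gamma$ would have a limit at $T$, because its speed is bounded. By the two monotonicity statements this limit would lie in $U$, and the solution could be continued. Hence $T=\infty$. By (7), $\gamma(t)\to\infty$ within a sector.

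Now (3) gives
$$
\frac{d}{dt}\log\operatorname{Re}F(\gamma)
\le\frac{|F'(\gamma)|}{|G'(\gamma)|\operatorname{Re}F(\gamma)}
\le\frac1{\operatorname{Re}G(\gamma)}
=\frac{d}{dt}\log\operatorname{Re}G(\gamma).
$$
So $\operatorname{Re}F/\operatorname{Re}G$ is non-increasing along $\gamma$. It tends to $1$ by (5), so it is at least $1$ at $w_0$.

### Step 3. Harnack's inequality.

By Steps 1 and 2, the function $h=(F-G)\circ(\Phi|_\Omega)^{-1}$ is holomorphic on $\mathbb H$, and $\operatorname{Re}h\ge0$. Put $\kappa=\operatorname{Re}h(1)$.

If $\kappa=0$, then $h$ is an imaginary constant. By the identity theorem, so is $F-G$.

If $\kappa>0$, then (H) gives
$$
\operatorname{Re}\bigl(F(w)-G(w)\bigr)\ge\kappa\,\frac{\operatorname{Re}\Phi(w)}{|\Phi(w)+1|^2}\qquad(w\in\Omega),
$$
and (4) follows from (5). $\qquad\blacksquare$

## 4. Proof of Theorem 1

This is a change of variables. Let $\sigma\in\partial\mathbb D$ be the angular limit of $B$ at $\xi$, and put
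$$
F=C_\sigma\circ f\circ C_\xi^{-1},\qquad G=C_\sigma\circ B\circ C_\xi^{-1},\qquad w_n=C_\xi(z_n).
$$
Then $c:=G'(\infty)=1/\alpha_B>0$. Since $|C_\sigma'(z)|/\operatorname{Re}C_\sigma(z)=2/(1-|z|^2)$, inequality (1) becomes (3). Moreover,
$$
|w_n|\sim\frac2{|\xi-z_n|},\qquad
\frac{|w_n|}{\operatorname{Re}w_n}=\frac{|\xi+z_n|\,|\xi-z_n|}{1-|z_n|^2}\le\frac{|\xi-z_n|}{1-|z_n|},
$$
so $w_n\to\infty$ within a sector.

By (JWC),
$$
|\sigma-B(z_n)|=\frac{2}{|G(w_n)+1|}\sim\frac{2}{c|w_n|}.
$$
By (2), $f(z_n)-B(z_n)=o(|w_n|^{-3})$, so also $|\sigma-f(z_n)|\sim2/(c|w_n|)$. Therefore
$$
F(w_n)-G(w_n)=\frac{2\sigma\,\bigl(f(z_n)-B(z_n)\bigr)}{(\sigma-f(z_n))(\sigma-B(z_n))}=o\!\left(\frac1{|w_n|}\right).\tag{8}
$$
In particular $F(w_n)/w_n\to c$, so $F'(\infty)=c$ by (JWC).

Theorem 2 now applies to $F/c$ and $G/c$. Since $\operatorname{Re}w_n/|w_n|$ is bounded away from $0$, (8) rules out (4). Hence $F-G$ is constant, and by (8) the constant is $0$. Thus $f=B$. $\qquad\blacksquare$

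## 5. Remarks

**Why the domain matters.** Positivity on the end of a Stolz region, as in [M], is not enough for Step 3. On $\{|\arg w|<\beta\}$ with $\beta<\pi/2$, the function $w^{-a}$ has positive real part for $1<a<\pi/(2\beta)$, yet it is $o(1/|w|)$. The Riemann map of $\Omega$ is asymptotic to the identity in sectors, so on $\Omega$ there is no such loss in the exponent.

**An explicit Julia inequality.** Suppose that $f$ and $B$ satisfy (1), have the same angular limit $\sigma$ at $\xi$, and have $\alpha_f,\alpha_B<\infty$. Define $F$ and $G$ as in Section 4. Step 2, applied to $\alpha_fF$ and $\alpha_BG$, gives
$$
\frac{|\sigma-f(z)|^2}{1-|f(z)|^2}\le\frac{\alpha_f}{\alpha_B}\,\frac{|\sigma-B(z)|^2}{1-|B(z)|^2}
$$
on the set
$$
V=\left\{z\in\mathbb D:\ \alpha_B\,\frac{|\xi-z|^2}{1-|z|^2}<2\,\frac{|\sigma-B(z)|^2}{1-|B(z)|^2}\right\}.
$$
This is the inequality of [M, Lemma 4.1], now on an explicit domain that depends only on $B$ and $\xi$. The domain $V$ is simply connected by Step 1, and it contains an end of every Stolz region at $\xi$ by (5). For $B(z)=z$ it is the whole disk. For $B(z)=z^2$ and $\xi=1$ it is the right half of the disk. We do not claim that $V$ is the largest possible domain.

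**Sharpness.** For every $G$ as in Theorem 2, the map $F=G+1/G$ satisfies (3) by the Schwarz–Pick lemma, and $F-G\sim1/w$ in sectors. So the order in (4) is exact, and $o$ cannot be replaced by $O$ in (2). This is the half-plane form of the example in the concluding remarks of [M].
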